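\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dd}{\partial}
\newcommand{\om}{\omega}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\dor}[1]{[\![#1]\!]}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Local splitting of generalized complex manifolds]{A short proof of the
local splitting theorem for generalized complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Abouzaid and Boyarchenko proved that, near any point and up to a $B$-field, a
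generalized complex manifold is the product of a symplectic manifold and a
generalized complex manifold whose Poisson tensor vanishes at that point. We
give a short direct proof. Two applications of the flow-box theorem produce
coordinates and a $B$-field for which $\cJ\,dp=\dd_q$ and $\cJ\,dq=-\dd_p$,
and these two equations force a symplectic plane to split off. We use no
normal form theorem for Poisson or Dirac structures, and no theory of
generalized complex submanifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}\label{s:intro}

This note gives an elementary proof of the local structure theorem for
generalized complex (GC) manifolds, which is the central result of \cite{AB}.
Below we fix conventions, state the theorem and compare our argument with the
earlier ones. The complete proof occupies Sections \ref{s:lemmas} and
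\ref{s:local}.

\subsection{Background and conventions}\label{ss:background}
GC structures are due to Hitchin \cite{H1} and Gualtieri \cite{G}. Everything
below is smooth, and functions and forms are real. The bundle
$\bT M=TM\oplus T^*M$ of a manifold $M$ carries the pairing and the bracket
\begin{align*}
\pair{X+\xi,\,Y+\eta}&=\xi(Y)+\eta(X),\\
\dor{X+\xi,\,Y+\eta}&=[X,Y]+\cL_X\eta-\iota_Y d\xi,
\end{align*}
both of which we extend $\bC$-bilinearly. A \emph{GC structure} on $M$ is an
orthogonal automorphism $\cJ$ of $\bT M$ with $\cJ^2=-1$ whose
$+i$-eigenbundle $L\subset\bT M\otimes\bC$ is \emph{involutive}, meaning that
its sections are closed under the bracket. (The skew-symmetric Courant bracket
used in \cite{AB} is $\dor{u,v}-\frac12 d\pair{u,v}$. Since $L$ is isotropic,
the two brackets agree on $L$ and give the same definition.) We will often use
the identities
\begin{equation}\label{e:orth}
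\pair{\cJ u,\cJ v}=\pair{u,v},\qquad
\pair{\cJ u,v}=-\pair{u,\cJ v},\qquad
\pair{\cJ u,u}=0.
\end{equation}

The $TM$-component of $\cJ|_{T^*M}$ is a bundle map $\pi:T^*M\to TM$, called
the \emph{Poisson tensor} of $\cJ$. Its rank at a point $m$ is denoted by
$\rk_mM$.

A symplectic form $\om$ defines a GC structure $\cJ_\om$, characterized by
$\cJ_\om X=\iota_X\om$ for $X\in TM$. For $\om_0=dp\wedge dq$ on $\bR^2$ it is
the structure determined by
\begin{equation}\label{e:model}
\cJ\,dp=\dd_q,\qquad \cJ\,dq=-\dd_p .
\end{equation}
On a product we have an orthogonal decomposition
$\bT(M_1\times M_2)=\bT M_1\oplus\bT M_2$, where pullbacks are omitted from
the notation. The \emph{product} of GC structures $\cJ_1$ and $\cJ_2$ is
$\cJ_1\oplus\cJ_2$.

A $2$-form $B$ acts orthogonally on $\bT M$ by $e^B(X+\xi)=X+\xi+\iota_XB$. If
$u,v$ have vector parts $X,Y$, then Cartan's formulas give
$\dor{e^Bu,e^Bv}=e^B\dor{u,v}+\iota_Y\iota_XdB$. Hence, for closed $B$, the
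\emph{$B$-field transform} $\cJ^B=e^B\cJ e^{-B}$ is again a GC structure.
Successive transforms add: $(\cJ^B)^{B'}=\cJ^{B+B'}$. Since $e^{-B}$ fixes
$1$-forms, we have
\begin{equation}\label{e:transform}
\cJ^B\,df=e^B(\cJ\,df)
\end{equation}
for every function $f$. In particular, $\cJ^B$ and $\cJ$ have the same Poisson
tensor.

\subsection{The local structure theorem}\label{ss:theorem}
By a \emph{box} in $\bR^n$ we mean a product of open intervals containing $0$.
The following is Theorem 2 of the arXiv version of \cite{AB}, and Theorem 1.4
of the published version. No regularity assumption is made on $\cJ$.

\begin{ithm}[Abouzaid--Boyarchenko]\label{t:local}
Let $(M,\cJ)$ be a GC manifold and let $m_0\in M$. One can find
\begin{itemize}
\item a closed real $2$-form $B$ on an open neighborhood $U$ of $m_0$,
\item a symplectic manifold $(S,\om)$ with a point $s_0$,
\item a GC manifold $(N,\cJ_N)$ with a point $n_0$ at which $\rk_{n_0}N=0$,
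\end{itemize}
and a diffeomorphism $S\times N\to U$, sending $(s_0,n_0)$ to $m_0$, under
which
\[
\cJ^B=\cJ_\om\oplus\cJ_N .
\]
\end{ithm}

The proof yields for $S$ a box with the form $\om=\sum_j dp_j\wedge dq_j$. Its
dimension is necessarily $\rk_{m_0}M$.

\subsection{Earlier proofs}\label{ss:earlier}
Gualtieri \cite{G} treated the points near which $\pi$ has constant rank. For
the general case, Abouzaid and Boyarchenko first show that $\pi$ is Poisson and
apply Weinstein's splitting theorem \cite{W}. They then develop the linear
algebra of GC subspaces and show that the transverse slice is a GC
submanifold. Each inductive step requires three $B$-fields, the last of which
is shown to be closed by a long computation.

Later proofs go through normal forms along transversals. Bailey, Cavalcanti and
van der Leer Dur\'an \cite{BCD} obtain the GC counterpart of the Poisson
neighborhood theorem of Frejlich and M\u{a}rcu\c{t} \cite{FM}. The simplest
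earlier proof of Theorem \ref{t:local} that we know is that of Bursztyn, Lima
and Meinrenken \cite[Corollary 7.3]{BLM}, which Ag\"uero and Rubio \cite{AR}
have extended to complex Dirac structures. Its final deduction is brief, but it
rests on three results: the linearization of Euler-like vector fields, a normal
form for Dirac structures along a transversal, and Weinstein's theorem.

The proof given here needs none of these. Its only input beyond the Cartan
calculus is the flow-box theorem, and it has two lemmas of a few lines each.
Every $B$-field in it is exact by construction. It does not even use the fact
that $\pi$ is Poisson. On the other hand, it does not give the equivariant and
semilocal statements of \cite{BLM}, which go beyond Theorem \ref{t:local}. Nor
does it say anything about the finer structure of the factor $N$, for which see
Bailey \cite{Ba}.

\subsection{Credits}\label{ss:credits}
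Splitting off one conjugate pair $(p,q)$ at a time is the classical scheme used
by Weinstein \cite{W} and followed in \cite{AB}. The sections $\cJ\,dp$ and
$\cJ\,dq$ also appear in \cite{AB}, where the last $B$-field is obtained by
integrating along their vector parts.

Both of our lemmas are known, and we reprove them in full. Lemma
\ref{l:symmetry} says that functions generate symmetries of a GC structure; see
\cite{G}, \cite{Hu} and \cite[Proposition 6]{H2}. Lemma \ref{l:box} is
essentially Lemma 3.4 of Blohmann \cite{Bl}, whose paper is the closest to this
one in technique. He uses it to split real Dirac structures one line at a time,
and Lima \cite{Li} treats Courant algebroids in a similar spirit. Blohmann's
induction does not apply as it stands to $L$, which contains no nonzero real
element.

Our contribution is the way the lemmas are combined. We straighten the real
sections $\cJ\,dp$ and $\cJ\,dq$, and observe that once the first is straight,
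the second automatically descends to the local space of orbits of the first. It
can therefore be straightened there, with no compatibility condition to check.

\section{Symmetries and straightening}\label{s:lemmas}

\subsection{Symmetries generated by functions}
Coordinates $x_j$ on $M$ give a frame $\{\dd_{x_j},dx_j\}$ of $\bT M$. The
\emph{matrix of $\cJ$} always refers to this frame.

\begin{lem}\label{l:symmetry}
Let $\cJ$ be a GC structure and $f$ a function. The operator
$D_f=\dor{\cJ\,df,\,\cdot\,}$ commutes with $\cJ$. In particular, if
$\cJ\,df=\dd_t$ is a coordinate vector field on a box, then the matrix of $\cJ$
is independent of $t$.
\end{lem}

\begin{proof}
The section $\cJ\,df+i\,df$ lies in $L$, and $\dor{df,\,\cdot\,}=0$ because
$df$ is closed. Thus $D_f=\dor{\cJ\,df+i\,df,\,\cdot\,}$ preserves the sections
of $L$. Being real, it also preserves those of $\overline L$, so it commutes
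with $\cJ$. If $\cJ\,df=\dd_t$, then $D_f=\cL_{\dd_t}$ differentiates the
coefficients of a section with respect to $t$. It kills each element $v$ of the
coordinate frame, and therefore also kills $\cJ v$.
\end{proof}

\begin{rem}
Although we will not need it, the lemma shows that $\pi$ is Poisson. Put
$X_f=\pi(df)$ and $\{f,g\}=X_fg$, which is skew-symmetric by \eqref{e:orth}.
Since $D_f(dg)=d\{f,g\}$, we get $\dor{\cJ\,df,\cJ\,dg}=\cJ\,d\{f,g\}$. The
vector part of this equation is $[X_f,X_g]=X_{\{f,g\}}$, which is the Jacobi
identity.
\end{rem}

\subsection{Straightening a null section}
The flow-box theorem states that if a vector field $X$ is nonzero at $m$, then
$X=\dd_t$ in suitable coordinates $(t,y_1,\dots,y_r)$ centered at $m$. It has
the following extension to $\bT M$.

\begin{lem}\label{l:box}
Let $u=X+\xi$ be a section of $\bT M$ with $\pair{u,u}=0$ and $X_m\neq0$. Near
$m$ there are coordinates $(t,y_1,\dots,y_r)$, centered at $m$ and ranging over
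a box, and an exact $2$-form $B$, such that
\[
e^Bu=\dd_t .
\]
For $t$ one may take any prescribed function $h$ with $h(m)=0$ and $Xh=1$.
\end{lem}

\begin{proof}
Choose flow-box coordinates $(t,y)$ for $X$. If $h$ is prescribed, then $(h,y)$
are also flow-box coordinates for $X$ near $m$, because $\dd h/\dd t=Xh=1$ and
$Xy_j=0$; so we may assume $t=h$. Shrink the chart to a box. Since
$\xi(X)=\frac12\pair{u,u}=0$, we can write $\xi=\sum_j a_j(t,y)\,dy_j$. Put
\[
\alpha=\sum_j\Bigl(\int_0^t a_j(s,y)\,ds\Bigr)dy_j,\qquad B=-d\alpha .
\]
Then $\iota_X\alpha=0$ and $\cL_X\alpha=\xi$. Hence $\iota_XB=-\xi$, and
$e^Bu=X=\dd_t$.
\end{proof}

\section{Local normal form}\label{s:local}

\subsection{Strategy of the proof}\label{ss:strategy}
It is enough to split off a single plane.

\begin{prop}\label{p:plane}
Suppose that $\rk_{m_0}M\neq0$. Then there are coordinates $(p,q,y)$ centered
at $m_0$, which identify a neighborhood of $m_0$ with a box
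$S_1\times N_1\subset\bR^2\times\bR^{\dim M-2}$, a closed $2$-form $B_1$ on
this box, and a GC structure $\cJ_1$ on $N_1$, such that
$\cJ^{B_1}=\cJ_{\om_0}\oplus\cJ_1$.
\end{prop}

Theorem \ref{t:local} follows by induction on $\dim M$. If $\rk_{m_0}M=0$, take
$S$ to be a point, $N=U=M$ and $B=0$. Otherwise apply the proposition, and then
apply the inductive hypothesis to $(N_1,\cJ_1)$ at the origin. This gives a
neighborhood $U_2\cong S_2\times N$ of the origin in $N_1$ and a closed form
$B_2$ on $U_2$ with $\cJ_1^{B_2}=\cJ_{\om_2}\oplus\cJ_N$, where $N$ has rank
zero at its marked point. The pullback of $B_2$ to $U=S_1\times U_2$ acts only
on the second factor. Therefore
\[
\cJ^{B_1+B_2}=\cJ_{\om_0}\oplus\cJ_{\om_2}\oplus\cJ_N
=\cJ_{\om_0+\om_2}\oplus\cJ_N ,
\]
which is the theorem with $S=S_1\times S_2$.

We prove the proposition in three steps:
\begin{enumerate}[(1)]
\item arrange that $\cJ\,dp=\dd_q$;
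\item arrange in addition that $\cJ\,dq=-\dd_p$;
\item deduce from these two equations that $\cJ$ is a product.
\end{enumerate}
In each of the first two steps we shrink the neighborhood of $m_0$ and replace
$\cJ$ by a $B$-field transform, which we continue to call $\cJ$. The form $B_1$
is the sum of the two $B$-fields.

\subsection{Step 1}\label{ss:step1}
Choose a function $p$ with $p(m_0)=0$ and $\pi(dp)\neq0$ at $m_0$. By
\eqref{e:orth} we have $\pair{\cJ\,dp,\cJ\,dp}=\pair{dp,dp}=0$, so Lemma
\ref{l:box} applies to $\cJ\,dp$. In view of \eqref{e:transform}, it gives
coordinates $(q,z)$, ranging over a box $I\times Z$ with $I$ an interval, and a
$B$-field transform after which
\begin{equation}\label{e:first}
\cJ\,dp=\dd_q .
\end{equation}
By Lemma \ref{l:symmetry}, the matrix of $\cJ$ is now independent of $q$. So is
the function $p$, because $\dd_qp=\pair{\cJ\,dp,dp}=0$. We may thus regard $p$
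as a function on $Z$.

\subsection{Step 2}\label{ss:step2}
Let $u=-\cJ\,dq$. Its coefficients are independent of $q$, since up to sign
they form a column of the matrix of $\cJ$. Equations \eqref{e:orth} and
\eqref{e:first} give
\begin{align*}
\pair{u,dq}&=-\pair{\cJ\,dq,dq}=0, &
\pair{u,\dd_q}&=-\pair{\cJ\,dq,\cJ\,dp}=0,\\
\pair{u,u}&=\pair{dq,dq}=0, &
\pair{u,dp}&=\pair{dq,\cJ\,dp}=1.
\end{align*}
The first line says that $u$ has no $\dd_q$-component and no $dq$-component.
Hence $u$ is a section $Y+\eta$ of $\bT Z$. The second line says that this
section is null and that $Yp=1$.

We can therefore apply Lemma \ref{l:box} to $u$ \emph{on the manifold $Z$},
with $h=p$. After shrinking $Z$, we obtain coordinates $(p,y)$ on $Z$ and a
closed $2$-form $B'$ on $Z$ with $e^{B'}u=\dd_p$. Pull $B'$ back to
$I\times Z$ and transform $\cJ$ by it. By \eqref{e:transform}, we then have
$\cJ\,dq=-\dd_p$. Equation \eqref{e:first} still holds: the change of
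coordinates on $Z$ does not alter the vector field $\dd_q$, and
$\iota_{\dd_q}B'=0$. Thus both equations \eqref{e:model} hold in the
coordinates $(p,q,y)$.

\subsection{Step 3}\label{ss:step3}
Write our box as $S_1\times N_1$, with coordinates $(p,q)$ on $S_1$ and $y$ on
$N_1$. By \eqref{e:model} and $\cJ^2=-1$, the structure $\cJ$ preserves the
subbundle $\bT S_1$ spanned by $\dd_p,\dd_q,dp,dq$, and acts on it as
$\cJ_{\om_0}$. Being orthogonal, $\cJ$ also preserves the orthogonal complement
$\bT N_1$. Lemma \ref{l:symmetry}, applied to $f=p$ and to $f=-q$, shows that
the matrix of $\cJ$ depends only on $y$. Consequently
\[
\cJ=\cJ_{\om_0}\oplus\cJ_1 ,
\]
where $\cJ_1$ is an orthogonal automorphism, with square $-1$, of the bundle
$\bT N_1$ over $N_1$.

It remains to see that the $+i$-eigenbundle $L_1$ of $\cJ_1$ is involutive.
Regard sections of $\bT N_1\otimes\bC$ as sections over $S_1\times N_1$ that do
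not depend on $p$ and $q$. This does not change their brackets, and such a
section lies in $L_1$ exactly when it lies in $L$. So $L_1$ is involutive
because $L$ is. This proves Proposition \ref{p:plane}, and with it Theorem
\ref{t:local}. \qed

\end{document}
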